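\documentclass[12pt]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\syc}{\operatorname{sc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal exponents in contraction rates]{Optimal exponents in the contraction rates of degenerate and infinite-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[ dX_t=-X_t\,dt+b(X_t)\,dt+\sqrt2\,dW_t \]
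on a separable Hilbert space. The noise has strength at least $\lambda$ on finitely many low modes, and the drift is dissipative on the remaining modes. Under a geometric drift condition, Zimmer proved a Kantorovich contraction with a rate that is exponentially small in $1/\lambda$. We determine the best possible exponent. Under the same assumptions we obtain a contraction with rate at least $\exp(-(\Lambda R^2+o(1))/(8\lambda))$. Here $R$ is the low-mode diameter of a sublevel set of the Lyapunov function, and $\Lambda$ is an explicit control energy determined by the four one-sided Lipschitz constants of the drift. For all values of these constants, no distance that serves the whole class of drifts allows a smaller $\Lambda$. A single drift attains $\Lambda$ in an explicit range of parameters, and at least $\Lambda/2$ outside this range.
\end{abstract}

\maketitle

\section{Introduction}

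Let $\HH$ be a real separable Hilbert space and let $(W_t)$ be a Wiener process on $\HH$ with trace-class covariance operator $\G$. For a Lipschitz map $b:\HH\to\HH$, let $(P_t)$ be the transition kernels of
\begin{equation}\label{sde}
dX_t=F(X_t)\,dt+\sqrt2\,dW_t,\qquad F(x)=-x+b(x).
\end{equation}
With $b=-\G\nabla U$, this is the preconditioned Langevin equation, which is used to sample measures on path spaces \cite{HSV}. We are interested in Kantorovich contractions
\begin{equation}\label{contr}
\W_d(\nu P_t,\nu'P_t)\le e^{-ct}\,\W_d(\nu,\nu')\qquad\text{for all }t\ge0
\end{equation}
and all probability measures $\nu,\nu'$. Here $\W_d(\nu,\nu')$ is the infimum of $\EE[d(X,Y)]$ over all couplings $(X,Y)$ of $\nu$ and $\nu'$.

We work in the setting of Zimmer \cite{Z}. Fix an orthogonal decomposition $\HH=\HH^l\oplus\HH^h$ with $\dim\HH^l<\infty$. We write $x=x^l+x^h$ and $\Pi x=x^l$.

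\begin{assumption}\label{A1}
There are $a\in\R$ and $\kappa,L,H>0$ such that for all $x,y\in\HH$, with $z=x-y$,
\begin{align*}
\langle z^l,F(x)-F(y)\rangle&\le |z^l|\,\big(a|z^l|+L|z^h|\big),\\
\langle z^h,F(x)-F(y)\rangle&\le |z^h|\,\big(H|z^l|-\kappa|z^h|\big).
\end{align*}
\end{assumption}

\begin{assumption}\label{A2}
There is $\lambda>0$ such that $\G\ge\lambda\Pi$.
\end{assumption}

Assumption \ref{A1} is \cite[Assumption 5]{Z} with $a=L_l-1$, $\kappa=1-H_h$, $L=L_h$ and $H=H_l$. It follows from the two-sided bounds in \cite[Assumption 1]{Z}, and it is the version used in the applications there. Our $\lambda$ is the constant $\lambda_\star$ of \cite{Z}. We set
\[
A=\begin{pmatrix}a&L\\H&-\kappa\end{pmatrix},\qquad q=\frac{LH}{\kappa},\qquad \alpha=\frac{1+L}{\kappa},\qquad \beta=a+\alpha H,
\]
and let $\mu$ be the larger eigenvalue of $A$. Then $(\mu-a)(\mu+\kappa)=LH$, both factors are positive, and $\mu$ has the sign of $a+q$. If $\mu<0$, synchronous coupling contracts the norm $|z^l|+L|z^h|/(\mu+\kappa)$ at rate $|\mu|$. \emph{We therefore assume throughout that $a+q>0$.} Cases in which $L$, $H$ or $a+q$ vanishes are covered by increasing the constants slightly.

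A geometric drift condition singles out a bounded set $S\subset\HH\times\HH$, see \eqref{defS}. Let $|z|_\alpha=|z^l|+\alpha|z^h|$ and $R_\alpha=\sup_S|x-y|_\alpha$. The main theorem of \cite{Z} gives \eqref{contr} for a semimetric $d$, with a rate satisfying
\begin{equation}\label{old}
8\lambda\log(1/c)\le\beta R_\alpha^2+o(1)
\end{equation}
as the noise tends to zero. We show that $\beta R_\alpha^2$ can be replaced by
\[
\mathcal E=\min\Big\{\Lambda R^2,\ \sup_{(x,y)\in S}N\big(|x^l-y^l|,|x^h-y^h|\big)^2\Big\},\qquad R=\sup_{(x,y)\in S}|x^l-y^l|.
\]
Here $N^2$ is the minimal energy in a planar control problem, which we solve explicitly, and $\Lambda=N(1,H/\kappa)^2$. For instance, $\Lambda=(a+q)^2/\mu$ if $\mu\le\kappa$. One always has $\mathcal E<\beta R_\alpha^2$, and the ratio can be arbitrarily small. We then prove that the constant $\Lambda$ is optimal for all $a,\kappa,L,H$. In addition, our distance is a metric, and our bounds do not involve the largest eigenvalue of $\G$.

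\medskip
\textbf{Outline.} Section \ref{secRes} contains the statements, of which Theorems \ref{T3} and \ref{T4} are the central ones. Section \ref{secCoup} describes the coupling and Section \ref{secProofs} contains the proofs. Section \ref{secApp} compares the old and new exponents in two examples. We first discuss related work.

\medskip
Couplings that steer the low modes and let dissipation act on the high modes were developed by Mattingly \cite{Ma} and Hairer \cite{Ha}. General criteria of this kind are given in \cite{HM,HMS,BKS}; they are not designed to produce sharp constants. For non-degenerate noise, Eberle \cite{E} obtained explicit and nearly optimal rates from reflection coupling \cite{LR} and concave distance functions. Eberle, Guillin and Zimmer \cite{EGZ} combined this method with Lyapunov functions. Zimmer \cite{Z} carried it over to \eqref{sde}, and Bou-Rabee and Eberle \cite{BE} used a similar weighted norm for Hamiltonian Monte Carlo on a Hilbert space. The recent papers \cite{Lu,Mo} treat a different question, namely $L^p$ Wasserstein contraction in finite dimensions. We know of no earlier improvement of \eqref{old}, and of no result on its optimality when low and high modes interact.

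Several of our tools come from these works. The product of a bounded distance and a Lyapunov weight is taken from \cite{HMS,EGZ,Z}. The coupling is a variant of those in \cite{E,EZ,Z}, in which only an isotropic part of the noise is reflected, as in Priola and Wang \cite{PW}. The link between exponentially small rates, control energies and Hamilton--Jacobi equations is classical \cite{FW}. The main difference from \cite{Z} is that our distance is not a function of a weighted sum of $|z^l|$ and $|z^h|$. It is built from a Hamilton--Jacobi equation in these two variables, and the same equation yields the matching bound.

\section{Main Results}

\subsection{Results}\label{secRes}

We first introduce the function $N$, which replaces $|\cdot|_\alpha$. We then give two contractions with fully explicit constants, followed by the optimal exponent and its converse.

Let $\KK=[0,\infty)^2$, with points $(u,v)$, and let $r=u+\alpha v$. For a function $f$ on $\KK$ and $z\in\HH$ we write
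\[
f[z]=f(|z^l|,|z^h|),\qquad \A f=(au+Lv)f_u+(Hu-\kappa v)f_v .
\]
In particular $\A r=\beta u-v$. Note that $\mu\le\kappa$ if and only if $a+q/2\le\kappa$. Put
\[
N_0(u,v)=\sqrt\mu\,\Big(u+\frac{L}{\mu+\kappa}\,v\Big).
\]
If $\mu\le\kappa$, we define $N=N_0$ on $\KK$. If $\mu>\kappa$, we consider the curve
\[
\xi_t=(p_t,s_t)=\frac{e^{tA^\top}\xi_0}{\big(1+2\int_0^t(e^{\tau A^\top}\xi_0)_1^2\,d\tau\big)^{1/2}},\qquad \xi_0=\Big(\sqrt\kappa,\frac{L}{2\sqrt\kappa}\Big).
\]
We let $t_1$ be the first zero of $\dot p$, which will be shown to be finite, and define
\[
N(u,v)=\max_{0\le t\le t_1}\,(p_tu+s_tv).
\]
In both cases we set
\[
\Lambda=N(1,H/\kappa)^2 .
\]

\begin{lemma}\label{LN}
\begin{enumerate}
\item[(i)] The function $N$ is $C^1$ on $\KK\setminus\{0\}$, and $\nabla N$ takes values in a compact subset of $(0,\infty)^2$. Moreover $N(\zeta')\ge\nabla N(\zeta)\cdot\zeta'$ for $\zeta'\in\KK$, with equality for $\zeta'=\zeta$.
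\item[(ii)] We have $\A N=NN_u^2$. On the axis $u=0$ we have $2NN_u\le Lv$.
\item[(iii)] We have $N^2\le\beta_0\,(u+Lv/\kappa)^2\le\beta_0r^2$, where $\beta_0=\max\{\mu,a+q/2\}<a+q<\beta$.
\item[(iv)] We have $\A N_0=\mu N_0$ and $N_0(1,H/\kappa)^2=(a+q)^2/\mu$. If $\mu>\kappa$, then $\Lambda\le a+2q+q^2/(4\kappa)$.
\end{enumerate}
\end{lemma}

\begin{remark}\rm
The function $Q^\star=N^2$ is the least energy $\frac12\int_0^\infty w_t^2\,dt$ that steers the system
\[ \dot u=au+Lv-w,\qquad \dot v=Hu-\kappa v \]
to the origin within $\KK$. Indeed, (ii) says that $\A Q^\star=\frac12(Q^\star_u)^2$. Hence $\frac{d}{dt}Q^\star\ge-\frac12w^2$, with equality for the feedback $w=Q^\star_u$. By (i) and (ii), this feedback has trajectories that stay in $\KK$ and converge to $0$.
\end{remark}

We call $Q:\KK\to[0,\infty)$ \emph{admissible} if it is homogeneous of degree two and non-decreasing in both variables, and if on $\KK\setminus\{0\}$ it is positive, $C^2$ and satisfies
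\begin{equation}\label{adm}
\A Q<\tfrac12Q_u^2\quad\text{everywhere},\qquad\qquad \A Q<0\quad\text{for }u=0 .
\end{equation}
For example, $Q=pu^2+sv^2$ with $p,s>0$ is admissible if and only if
\begin{equation}\label{quad}
(pL+sH)^2<4\kappa\,ps\,(p-a).
\end{equation}

\begin{lemma}\label{Lappr}
For every $\eps>0$ there is an admissible $Q$ with $Q\le(1+\eps)N^2$.
\end{lemma}

Let $Q$ be admissible. By homogeneity there are $\rho,K>0$ such that
\begin{equation}\label{rhoK}
\begin{gathered}
\A Q-\tfrac12Q_u^2\le-\rho r^2,\qquad \A Q\le-\rho r^2\ \text{ for }u=0,\\
Q\le Kr^2,\qquad Q_u\le Kr,\qquad Q_{uu}\le K .
\end{gathered}
\end{equation}
For $\theta\ge0$ we put $m=\beta+K+2\lambda\theta^2(1+K^2/\rho)$ and
\begin{equation}\label{gamma}
\gamma(\theta)=\frac12\min\Big\{m,\frac\rho K,\frac1\alpha\Big\}\exp\Big(-\frac{7m}{\sqrt\rho}-\frac{3\beta m}{\rho}\Big).
\end{equation}
This constant stays bounded away from $0$ and $\infty$ for $\lambda\in(0,1]$.

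The first contraction is the counterpart of \cite[Theorem 1]{Z}.

\begin{assumption}\label{A3}
There are $R_0>0$ and $M<1$ such that $|b(x)-b(y)|_\alpha\le M|x-y|_\alpha$ whenever $|x-y|_\alpha\ge R_0$.
\end{assumption}

\begin{theorem}\label{T1}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and let $Q$ be admissible. With $\theta=0$, set
\[
\Gamma=\gamma(0)\exp\Big(-\frac1{8\lambda}\max_{r\le R_0}Q\Big),\qquad \iota=1-e^{-R_0\sqrt{2m/\lambda}} .
\]
Then \eqref{contr} holds for a metric $d$ comparable to $|x-y|$, with
\[
c=\min\{\beta,1-M\}\,\frac{\iota\Gamma}{\iota\Gamma+4\beta}.
\]
\end{theorem}

Here \emph{comparable} means that the ratio is bounded above and below by positive constants. By Lemmas \ref{LN} and \ref{Lappr}, the coefficient $\beta$ in the exponent $\beta R_0^2/(8\lambda)$ of \cite{Z} can thus be replaced by any number larger than $\beta_0$.

We turn to the geometric drift condition. Let $V:\HH\to[1,\infty)$ be twice Fr\'echet differentiable, with derivatives that are continuous and bounded on bounded sets. The generator of \eqref{sde} acts by $\mathcal LV=\langle\nabla V,F\rangle+\operatorname{tr}(\G\nabla^2V)$.

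\begin{assumption}\label{A4}
There are $C,\eta>0$ with $\mathcal LV\le C-\eta V$. Moreover, $V(x)\to\infty$ as $|x|\to\infty$, and $\theta=\sup|\nabla V|/V$ is finite.
\end{assumption}

This implies $P_tV\le e^{-\eta t}V+C/\eta$. Hence the set
\begin{equation}\label{defS}
S=\{(x,y):V(x)+V(y)<8C/\eta\}
\end{equation}
is non-empty and bounded. We write
\[
d_V(x,y)=(1\wedge|x-y|)\,(V(x)+V(y)).
\]
The semimetric of \cite[Theorem 2]{Z} is comparable to $d_V$.

\begin{theorem}\label{T2}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold, and let $Q$ be admissible. Then \eqref{contr} holds for a metric $d$ comparable to $d_V$, with
\[
c=\frac12\min\Big\{\gamma(\theta)\exp\Big(-\frac1{8\lambda}\sup_{(x,y)\in S}Q[x-y]\Big),\ \eta\Big\}.
\]
\end{theorem}

Our main result optimizes over $Q$. It also shows that the extent of $S$ in the high modes can be removed from the exponent.

\begin{theorem}\label{T3}
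Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold. Let
\[
R=\sup_{(x,y)\in S}|x^l-y^l|,\qquad \mathcal E=\min\Big\{\Lambda R^2,\ \sup_{(x,y)\in S}N[x-y]^2\Big\}.
\]
For every $\eps>0$, \eqref{contr} holds for a metric $d$ comparable to $d_V$, with
\[
c=c_\eps\exp\Big(-\frac{\mathcal E+\eps}{8\lambda}\Big).
\]
The constant $c_\eps>0$ depends only on $\eps,a,\kappa,L,H,C,\eta,\theta$ and the diameter of $S$. The metric depends on $b$ and $\G$ only through the data in the assumptions.
\end{theorem}

Lemma \ref{LN}(iii) gives $\mathcal E\le\beta_0R_\alpha^2<\beta R_\alpha^2$, so Theorem \ref{T3} strictly improves \eqref{old}. Since $d$ is a complete metric, Banach's fixed point theorem gives an invariant probability measure $\pi$ with $\int V\,d\pi<\infty$, and $\W_d(\nu P_t,\pi)\le e^{-ct}\W_d(\nu,\pi)$.

The next theorem shows that $\Lambda$ cannot be lowered, even in the plane. A \emph{semimetric} is a continuous, symmetric, non-negative function that vanishes exactly on the diagonal.

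\begin{theorem}\label{T4}
Let $a,\kappa,L,H$ and $R,\eps>0$ be given. Let $\HH=\R^2$, $\HH^l=\R\times\{0\}$, $\G=\operatorname{diag}(\lambda,0)$, $C=2$ and $\eta=1$. There is a function $V$ with $\sup_S|x^l-y^l|\le R$ such that the following holds for all sufficiently small $\lambda$. Let $\mathcal B_\lambda$ be the set of Lipschitz maps $b$ satisfying Assumptions \ref{A1} and \ref{A4} with these data.
\begin{enumerate}
\item[(a)] If a semimetric $d$ and a rate $c$ satisfy \eqref{contr} for all Dirac measures and all $b\in\mathcal B_\lambda$, then
\[ c\le\exp\Big(-\frac{\Lambda R^2-\eps}{8\lambda}\Big). \]
\item[(b)] Let $\Lambda_0=\Lambda$ if $\mu\le\kappa$, and $\Lambda_0=\Lambda/2$ otherwise. There are $b\in\mathcal B_\lambda$, $x\in\R^2$ and $c_0>0$, all independent of $\lambda$, such that
\[
\W_{1\wedge|\cdot|}(\delta_xP_t,\delta_{-x}P_t)\ge c_0\exp\big(-t\,e^{-(\Lambda_0R^2-\eps)/(8\lambda)}\big)\qquad\text{for all }t\ge0 .
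\]
\end{enumerate}
\end{theorem}

Part (a) applies to every result which, like \cite[Theorem 2]{Z} and Theorem \ref{T3}, constructs its distance from the data in the assumptions. For such results, $\Lambda$ is exactly the optimal constant in the whole range of parameters. Part (b) also applies to distances that dominate a multiple of $1\wedge|x-y|$ and are adapted to an individual drift, and it allows an arbitrary prefactor in \eqref{contr}.

\begin{remark}\rm
These results have three limitations. For $\mu>\kappa$ and distances adapted to an individual drift, we determine the best constant only up to a factor $2$. Theorem \ref{T4} concerns the one-sided Assumption \ref{A1} together with Assumption \ref{A4}; we make no optimality claim for the subclass with two-sided Lipschitz bounds, or for Theorem \ref{T1}. Finally, the prefactor \eqref{gamma} is not optimized, so for moderate values of $R^2/\lambda$ the bound in \cite{Z} may be numerically better.
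\end{remark}

\subsection{Couplings}\label{secCoup}

We reflect the part $\lambda\Pi$ of the noise whenever the low modes are not very close, and couple everything else synchronously. In contrast to \cite{Z}, there is no sector in which the reflection is switched off.

Fix $\delta>0$ and Lipschitz functions $\rc,\syc:[0,\infty)\to[0,1]$ such that $\rc^2+\syc^2=1$, $\rc=0$ on $[0,\delta/2]$ and $\rc=1$ on $[\delta,\infty)$. Let $B^1,B^2$ be standard Brownian motions in $\HH^l$ and let $\widetilde W$ be a $(\G-\lambda\Pi)$-Wiener process, all independent. Starting from $x\ne y$, we solve
\begin{align*}
dX_t&=F(X_t)\,dt+\sqrt2\,d\widetilde W_t+\sqrt{2\lambda}\,\big(\rc(u_t)\,dB^1_t+\syc(u_t)\,dB^2_t\big),\\
dY_t&=F(Y_t)\,dt+\sqrt2\,d\widetilde W_t+\sqrt{2\lambda}\,\big(\rc(u_t)(I-2e_t\otimes e_t)\,dB^1_t+\syc(u_t)\,dB^2_t\big).
\end{align*}
Here $Z_t=X_t-Y_t$, $u_t=|Z_t^l|$, $v_t=|Z^h_t|$ and $e_t=Z^l_t/u_t$, with the convention $0/0=0$. The coefficients are Lipschitz. By L\'evy's characterization, both components solve \eqref{sde}.

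On the set $\{u_t<\delta/2\}$ we have $\dot Z_t=F(X_t)-F(Y_t)$. Since $F$ is Lipschitz, $Z_t$ never reaches $0$. Elsewhere, the noise in $Z_t$ is parallel to $e_t$, so there is no It\^o correction in the equation for $u_t$. Also, the norm of a $C^1$ path is absolutely continuous, with derivative $0$ almost everywhere on its zero set. Therefore
\begin{equation}\label{uv}
\begin{aligned}
du_t&=\langle e_t,F(X_t)-F(Y_t)\rangle\,dt+\sqrt{8\lambda}\,\rc(u_t)\langle e_t,dB^1_t\rangle,\\
dv_t&=\langle Z^h_t/v_t,F(X_t)-F(Y_t)\rangle\,dt .
\end{aligned}
\end{equation}
We write $\mathsf D$ for the drift of an It\^o process. By Assumption \ref{A1}, $\mathsf Du\le au+Lv$ and $\mathsf Dv\le Hu-\kappa v$. Thus, if $f$ is $C^2$ on $\KK\setminus\{0\}$ and non-decreasing in both variables, then
\begin{equation}\label{ito}
\mathsf Df(u,v)\le\A f+4\lambda\,\rc(u)^2f_{uu}.
\end{equation}
Under Assumption \ref{A4}, It\^o's formula \cite[Theorem 2.9]{GM} shows that $\V_t=V(X_t)+V(Y_t)$ satisfies
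\begin{equation}\label{itoV}
\begin{gathered}
\mathsf D\V\le2C-\eta\V,\\
d[u,\V]=4\lambda\rc(u)^2\langle\nabla V(X)-\nabla V(Y),e\rangle\,dt\le4\lambda\theta\rc(u)^2\,\V\,dt .
\end{gathered}
\end{equation}

\subsection{Proofs}\label{secProofs}

\begin{proof}[Proof of Lemma \ref{LN}]
The vector $\nabla N_0$ is an eigenvector of $A^\top$ for $\mu$, so $\A N_0=\mu N_0$. The equation for $\mu$ can be written as $a+q=\mu\,(1+q/(\mu+\kappa))$. This gives $\mu<a+q$ and the value of $N_0(1,H/\kappa)$. For $\mu\le\kappa$ all assertions follow, since $2NN_u=2\mu Lv/(\mu+\kappa)\le Lv$ on the axis.

Let $\mu>\kappa$. The off-diagonal entries of $A$ are positive, so $p_t,s_t>0$. Differentiation gives $\dot\xi=A^\top\xi-p^2\xi$, that is,
\begin{equation}\label{ode}
\dot p=ap+Hs-p^3,\qquad \dot s=Lp-\kappa s-p^2s .
\end{equation}
At $t=0$ we have $\dot s=0$, $2ps=L$ and $\dot p=\sqrt\kappa\,(a+q/2-\kappa)>0$. On $[0,t_1)$ put $x=-\dot s/\dot p$ and $n=s+px$. Differentiating \eqref{ode}, we find
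\begin{align*}
\dot x&=2ps-L+(2p^2-a-\kappa)x+Hx^2,\\
\ddot x&=2\dot p\,n+(2p^2-a-\kappa+2Hx)\,\dot x,\qquad \dot n=p\,\dot x .
\end{align*}
Initially $x=\dot x=0$ and $n>0$. By variation of constants, $\dot x>0$ for $t>0$ as long as $n>0$, and during this time $n$ increases. Hence $\dot x>0$ on all of $(0,t_1)$. In particular $p$ increases and $s$ decreases there. From $\dot p\ge0$ we get
\begin{equation}\label{pbound}
s/p\le L/(2\kappa),\qquad p^2\le a+Hs/p\le a+q/2 .
\end{equation}

Suppose that $t_1=\infty$. Then $\xi_t$ converges to an equilibrium of \eqref{ode}. Since $\mu$ is the only positive eigenvalue of $A$, the limit satisfies $p^2=\mu$ and $s=Lp/(\mu+\kappa)$. Because $\mu>\max\{a,\kappa\}$, the coefficients $2ps-L$ and $2p^2-a-\kappa$ have positive limits. Thus eventually $\dot x\ge Hx^2$, and $x$ blows up in finite time. This is a contradiction, so $t_1<\infty$. A non-constant solution does not reach an equilibrium, so $\dot s(t_1)<0$. Therefore $t\mapsto x_t$ is an increasing homeomorphism from $[0,t_1]$ onto $[0,\infty]$.

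For $\zeta=(u,v)\ne0$ we have $\frac d{dt}\xi_t\cdot\zeta=\dot p_t(u-x_tv)$. So the maximum defining $N(\zeta)$ is attained only at the time $t$ with $x_t=u/v$, and this time depends continuously on $\zeta$. Consequently $\nabla N(\zeta)=\xi_t$, which proves (i). At this time $\dot\xi_t\cdot\zeta=0$, also when $u=0$ or $v=0$. By \eqref{ode}, this is the equation $\A N=NN_u^2$. For $u=0$ we have $t=0$ and $2NN_u=2p_0s_0v=Lv$. This proves (ii), and (iii) follows from \eqref{pbound}.

Finally, let $Q^\star=N^2$, $v=H/\kappa$ and $0\le u\le1$. Then $\frac12(Q^\star_u)^2=\A Q^\star\le(au+q)Q^\star_u$, so $Q^\star_u\le2(au+q)$. Integrating in $u$ and using $Q^\star(0,H/\kappa)=q^2/(4\kappa)$ gives (iv).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lappr}]
Let $\tau=\eps/2$. By Lemma \ref{LN}(i) and (ii), the function $(1+\tau)N^2$ satisfies the first inequality in \eqref{adm}. We flatten it near the axis $u=0$ to obtain the second.

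Put $j(u)=(1+\tau)N(u,1)^2$ and $\phi(y)=Ly-y^2/2-2\kappa j(0)$. We claim that
\begin{equation}\label{phi}
\phi<0\quad\text{on }[0,j'(0)].
\end{equation}
The function $\phi_0(y)=Ly-y^2/2-2\kappa N(0,1)^2$ is strictly increasing on $[0,L]$. By Lemma \ref{LN}(ii) it vanishes at $y_0=2NN_u(0,1)\in(0,L]$. Now \eqref{phi} follows from $j'(0)=(1+\tau)y_0$ and
\[
\phi((1+\tau)y)=(1+\tau)\big(\phi_0(y)-\tau y^2/2\big).
\]

For small $\delta>0$, define $j_\delta$ by $j_\delta=j$ on $[\delta,\infty)$ and $j_\delta'(u)=\min\{1,\delta+u/\delta\}\,j'(u)$. Let $Q$ be homogeneous of degree two with $Q(u,1)=j_\delta(u)$, so that $Q=(1+\tau)N^2$ for $u\ge\delta v$. At the points $(u,1)$ with $u\le\delta$ we have, as $\delta\to0$,
\[
0<Q_u\le j'(0)+o(1),\qquad Q_v=2j(0)+O(\delta),\qquad \A Q-\tfrac12Q_u^2=\phi(Q_u)+O(\delta).
\]
Moreover $\A Q(0,1)=-2\kappa j(0)+O(\delta)$. So for small $\delta$, the $C^1$ function $Q$ satisfies \eqref{adm}, $Q_u>0$, $Q_v>0$ and $Q<(1+\eps)N^2$ away from the origin. These inequalities are strict. They persist if we approximate $Q$ in $C^1$ by a polynomial on the segment $u+v=1$ and extend by homogeneity.
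\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first construct a function that is used in all three contraction theorems. Given $\theta\ge0$, let
\[
h(r)=4\sqrt m\,r+\beta r^2,\qquad r_1=\sqrt{3m/\rho},\qquad \varpi=e^{-h(r_1)},
\]
and define
\begin{equation}\label{deff}
\hat f=\big(1-e^{-Q-h(r)}\big)+\varpi\big(1-e^{-Q}\big),\qquad f(u,v)=\hat f\Big(\frac{u}{\sqrt{8\lambda}},\frac{v}{\sqrt{8\lambda}}\Big).
\end{equation}
The function $f$ is non-decreasing in both variables, bounded by $2$, and comparable to $1\wedge r$.

\begin{lemma}\label{Lf}
There are numbers $o_\delta\ge0$, tending to $0$ as $\delta\to0$, such that on $\KK\setminus\{0\}$
\[
\A f+4\lambda\rc(u)^2\,(f_{uu}+\theta f_u)\le-\gamma(\theta)\,e^{-Q/(8\lambda)}f+o_\delta .
\]
\end{lemma}

The lemma is proved below. Take $\theta=0$, $\epsilon=\iota\Gamma/(2\beta R_0)$ and
\[
D(x,y)=f[x-y]+\epsilon|x-y|_\alpha .
\]
We estimate the drift of $D(X_t,Y_t)$ by \eqref{ito} and Lemma \ref{Lf}.

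If $r\le R_0$, then $f\ge1-e^{-r\sqrt{2m/\lambda}}\ge\iota r/R_0$, and so $\epsilon\beta r\le\Gamma f/2$. Since $\mathsf Dr\le\beta r$,
\[
\mathsf DD\le-\frac\Gamma2f+o_\delta\le-\frac{\beta\Gamma}{\Gamma+2\beta}\,D+o_\delta .
\]
If $r\ge R_0$, then $\mathsf Dr\le-(1-M)r$ by \eqref{uv} and Assumption \ref{A3}. Since $f\le2$,
\[
\mathsf DD\le-(1-M)\epsilon r+o_\delta\le-(1-M)\frac{\iota\Gamma}{\iota\Gamma+4\beta}\,D+o_\delta .
\]
In both cases $\mathsf DD\le-cD+o_\delta$. We stop when $|Z_t|\le1/k$ or $|X_t|+|Y_t|\ge k$, take expectations, and let $k\to\infty$ using Fatou's lemma. Letting $\delta\to0$ then gives
\begin{equation}\label{dirac}
\W_D(\delta_xP_t,\delta_yP_t)\le e^{-ct}D(x,y).
\end{equation}

To obtain a metric, we pass to the associated chain distance, in the spirit of \cite{HM}:
\begin{equation}\label{chain}
d(x,y)=\inf\Big\{\sum_{i=1}^kD(x_{i-1},x_i):\ k\ge1,\ x_0=x,\ x_k=y\Big\}.
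\end{equation}
As $D$ is comparable to $|x-y|$, so is $d$. We have $d\le D$, and $\W_d$ satisfies the triangle inequality. Summing \eqref{dirac} along chains therefore gives \eqref{contr} for Dirac measures. The general case follows from the convexity of the transport cost \cite[Theorem 4.8]{Vi}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lf}]
Write $\gamma=\gamma(\theta)$ and $\vartheta=\theta\sqrt{2\lambda}$, so that $\vartheta\le\sqrt m$. Since $4\sqrt3<7$, we have $2\gamma\le\varpi\min\{m,\rho/K,1/\alpha\}$. The operator $\A$ commutes with dilations. So in the rescaled variables of \eqref{deff}, the operator $\A+4\lambda(\partial_u^2+\theta\partial_u)$ becomes $\mathcal M=\A+\frac12\partial_u^2+\vartheta\partial_u$. For any function $\Psi$,
\[
\mathcal M(1-e^{-\Psi})=e^{-\Psi}\,\mathcal H\Psi,\qquad \mathcal H\Psi=\A\Psi-\tfrac12\Psi_u^2+\tfrac12\Psi_{uu}+\vartheta\Psi_u .
\]
By \eqref{rhoK}, Young's inequality and $\A r\le\beta r$,
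\begin{align*}
\mathcal HQ&\le-\rho r^2+K/2+\vartheta Kr\le(m-\rho r^2)/2,\\
\mathcal Hh&\le h'\,(\beta r-h'/2+\vartheta)+\beta=h'\,(\vartheta-2\sqrt m)+\beta\le-3m .
\end{align*}
Hence $\mathcal H(Q+h)=\mathcal HQ+\mathcal Hh-Q_uh'\le-2m$, and
\[
\mathcal M\hat f\le e^{-Q}\big(-2m\,e^{-h}+\varpi(m-\rho r^2)/2\big).
\]
For $r\le r_1$ we use $e^{-h}\ge\varpi$, and for $r\ge r_1$ we use $\rho r^2\ge3m$. In both cases
\begin{equation}\label{on}
\mathcal M\hat f\le-m\varpi e^{-Q}\le-\gamma e^{-Q}\hat f .
\end{equation}

On the axis $u=0$ we have $\A Q\le-\rho r^2\le-(\rho/K)Q$ and $\A h=-h'r/\alpha\le-h/\alpha$. Thus both terms in
\[
\A\hat f=e^{-Q-h}\A(Q+h)+\varpi e^{-Q}\A Q
\]
are non-positive. For $r\le r_1$ we keep the first term and use $e^{-h}\ge\varpi$ and $\hat f\le2(Q+h)$. For $r\ge r_1$ we keep the second term, which is at most $-3m\varpi e^{-Q}$. This gives
\begin{equation}\label{off}
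\A\hat f\le-\gamma e^{-Q}\hat f\qquad\text{for }u=0 .
\end{equation}

The function $\A f+\gamma e^{-Q/(8\lambda)}f$ is continuous on $\KK$ and vanishes at infinity, so it is uniformly continuous. By \eqref{off}, it is bounded above on $\{u\le\delta\}$ by some $o_\delta\to0$. For $u\le\delta$ the assertion is a convex combination of this bound and \eqref{on}. For $u\ge\delta$ it follows from \eqref{on} alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We argue with a general weight, which will be needed for Theorem \ref{T3}. Let $G(x,y)$ be continuous, symmetric and comparable to $V(x)+V(y)$. Suppose there are a set $S_1$, positive constants $C_1,\eta_1,G_1$ and a constant $\theta_1$ such that $G\ge G_1$ outside $S_1$, and such that for every $\delta$, $G(X_t,Y_t)$ is an It\^o process with
\begin{equation}\label{weight}
\mathsf DG\le C_11_{S_1}-\eta_1G,\qquad d[u,G]\le4\lambda\theta_1\rc(u)^2\,G\,dt .
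\end{equation}
Define $f$ by \eqref{deff} with $\theta_1$ in place of $\theta$, and set
\[
\Gamma=\gamma(\theta_1)\exp\Big(-\frac1{8\lambda}\sup_{S_1}Q[x-y]\Big),\qquad \epsilon=\frac{\Gamma}{2C_1},\qquad D=f[x-y]\,(1+\epsilon G).
\]
The product rule, \eqref{ito}, \eqref{weight} and Lemma \ref{Lf} give
\begin{align*}
\mathsf DD&\le(1+\epsilon G)\big(\A f+4\lambda\rc(u)^2(f_{uu}+\theta_1f_u)\big)+\epsilon f\,\mathsf DG\\
&\le-\Gamma1_{S_1}D+\epsilon f\,(C_11_{S_1}-\eta_1G)+o_\delta(1+\epsilon G).
\end{align*}
On $S_1$ we use $\epsilon C_1f\le\Gamma D/2$, and outside $S_1$ we use $G\ge G_1$. We obtain $\mathsf DD\le-c_1D+o_\delta(1+\epsilon G)$, where
\begin{equation}\label{c1}
c_1=\min\Big\{\frac\Gamma2,\ \frac{\eta_1\epsilon G_1}{1+\epsilon G_1}\Big\}.
\end{equation}
The expectation of $G(X_t,Y_t)$ is bounded uniformly in $t$ and $\delta$. So \eqref{dirac} follows as before, with rate $c_1$.

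The function $D$ is comparable to $d_V$. We check that the same is true of the chain distance \eqref{chain}. Assume $V(x)\ge V(y)$, and follow a chain from $x$ to $y$ until it first leaves the open ball around $x$ of radius $1\wedge|x-y|$. In this ball $V\ge e^{-\theta}V(x)$. Therefore
\[
\sum_i d_V(x_{i-1},x_i)\ge e^{-\theta}V(x)\,(1\wedge|x-y|)\ge\tfrac12e^{-\theta}d_V(x,y).
\]
As in the proof of Theorem \ref{T1}, we conclude that \eqref{contr} holds for $d$ with rate $c_1$.

By \eqref{itoV}, we may take $G=\V$, $S_1=S$, $C_1=2C$, $\eta_1=3\eta/4$, $G_1=8C/\eta$ and $\theta_1=\theta$. The second entry in \eqref{c1} is then $3\Gamma\eta/(2\eta+4\Gamma)$, which is at least $\frac12\min\{\Gamma,\eta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
While the pair stays in $S$, we have $\dot v\le HR-\kappa v$, so $v$ decreases whenever it exceeds $HR/\kappa$. We build this into the weight. Let $\tau\in(0,1)$, $\ell=8C/\eta$, $R'=\sup_S|x^h-y^h|$ and
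\[
S_1=\{(x,y)\in S:\ \kappa|x^h-y^h|<H(R+\tau)\}.
\]
Put $k_2=2\eta/(H\tau)$ and choose $k_1$ with $k_1\eta(\ell/2)^3e^{-k_2R'}=2C$. Define
\[
\Phi=(\ell-\V)_+^3\,e^{-k_2v},\qquad G=\V+k_1(\ell^3-\Phi).
\]
Then $2\le\V\le G\le(1+k_1\ell^3)\V$, and $\Phi=0$ outside $S$.

By \eqref{itoV}, $\mathsf D\V\le\eta(\ell-\V)/4$. Since $\Phi$ is $C^2$, convex and non-increasing in $\V$, It\^o's formula gives
\[
\mathsf D\Phi\ge\big(k_2(\kappa v-HR)-\eta\big)\Phi .
\]
Outside $S_1$ it follows that $\mathsf D\Phi\ge\eta\Phi$, and hence that
\[
\mathsf DG\le2C-\eta\V-k_1\eta\Phi\le-\eta\V/2 .
\]
The last step holds because $2C\le\eta\V/2$ if $\V\ge\ell/2$, and $2C\le k_1\eta\Phi$ otherwise. On $S_1$, both $G$ and $\mathsf DG$ are bounded above by constants. Moreover, $v$ has finite variation and $1\le\partial G/\partial\V\le1+3k_1\ell^2$. So \eqref{weight} holds with $\theta_1=(1+3k_1\ell^2)\theta$, $G_1=2$, and constants $C_1,\eta_1$ that do not depend on $\lambda$.

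By the monotonicity and homogeneity of $N$, we have $N[x-y]^2\le\Lambda(R+\tau)^2$ on $S_1\subset S$. Using Lemma \ref{Lappr}, we choose $\tau$ and an admissible $Q$ such that $\sup_{S_1}Q[x-y]\le\mathcal E+\eps$. For $\lambda\le1$ the theorem now follows from \eqref{c1} and \eqref{gamma}. If $\lambda>1$, then Assumption \ref{A2} also holds with $\lambda=1$, and we only need to decrease $c_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix a small $\tau\in(0,1/4)$ and put $R_1=(1-\tau)R$.

\smallskip
\emph{The Lyapunov function and the drifts.} Let $\mathbb B=[-\ell_1,\ell_1]\times[-\ell_2,\ell_2]$. Here $R_1/2<\ell_1<R/2$, and $\ell_2$ is a large number, independent of $\lambda$, which is specified below. Let
\[ V(x)=1+\chi_1(x_1)+\chi_2(x_2). \]
Each $\chi_i$ is smooth, even, convex and not identically zero, has bounded first and second derivatives, and vanishes in a neighbourhood of $[-\ell_i,\ell_i]$. We also require $\chi_1(R/2)\ge16$, so that $|x_1-y_1|\le R$ on $S$.

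Put $w_i(x)=\operatorname{sgn}(x_i)(|x_i|-\ell_i)_+$. Then $|\nabla V|(1+|x|)$ is at most a constant times $\nabla V\cdot w$. For bounded $x$ this holds because $|w_i|$ is bounded below on the support of $\chi_i'$. For large $x$ it holds because $\nabla V$ is bounded and $\nabla V\cdot w$ grows linearly. By convexity, also $V-1\le\nabla V\cdot x$. Hence for \emph{every} affine vector field $F_0$ there is $k>0$ such that
\begin{equation}\label{wall}
F=F_0-kw
\end{equation}
satisfies $\nabla V\cdot F\le1-V$. If $\lambda\sup\chi_1''\le1$, then Assumption \ref{A4} holds. If $F_0$ satisfies Assumption \ref{A1}, so does $F$, since $w_i$ is a non-decreasing function of $x_i$. Finally, $F=F_0$ on $\mathbb B$.

\smallskip
\emph{The test functions.} Let $\hat N$ be either $N$ with domain $\KK$, or $N_0$ with domain $\R^2$. In both cases $\A\hat N=\hat N\hat N_u^2$. Put
\[
n_*=\hat N(R_1,HR_1/\kappa),\qquad n_0=\tau n_*,\qquad n_1=(1-\tau)n_* .
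\]
Let $\psi:\R\to\R$ be smooth and non-decreasing, constant near $-\infty$ and on $[n_*,\infty)$, with
\[
\psi(n)=(1-\tau)(n^2-n_0^2)\qquad\text{for }n\in[n_0,n_1].
\]
Then $\psi(n)$ has the sign of $n-n_0$, and
\begin{equation}\label{height}
\psi(n_1)=(1-\tau)^3(1-2\tau)\,\hat N(1,H/\kappa)^2R^2 .
\end{equation}
Let $\sigma:\R\to\R$ be smooth with $0\le\sigma'\le1$, such that $\sigma(u)=u$ for $u\le R_1-\delta$ and $\sigma$ is constant on $[R_1,\infty)$. For $\xi=(p,s)$ define
\[
g_\xi(z)=\exp\Big(-\frac{\psi(p\,\sigma(z_1)+s\,z_2)}{8\lambda}\Big),\qquad z\in\R^2 .
\]

\begin{lemma}\label{Lsub}
One can choose $\delta$ and $C_0$, independent of $\lambda$, such that the following holds for all small $\lambda$. Let $z$ be in the domain of $\hat N$, with $n=\hat N(\sigma(z_1),z_2)\ge n_0$, and let $\xi=\nabla\hat N(\sigma(z_1),z_2)$. Then
\[
Az\cdot\nabla g_\xi(z)+4\lambda\big(\partial_1^2g_\xi(z)\big)_+\le\omega-g_\xi(z),\qquad\text{where }\ \omega=\frac{C_0}{\lambda}\,e^{-\psi(n_1)/(8\lambda)} .
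\]
\end{lemma}

The derivatives are taken with $\xi$ fixed. We postpone the proof and take $\lambda$ so small that $2\omega\le1$.

\smallskip
\emph{Part (a).} We take $\hat N=N$ and touch $d$ from below by a test function, as in the theory of viscosity solutions \cite{CIL}. Define $R_2$ by $N(0,R_2)=n_*$, and require $\ell_2>R_2/2$. With $z=x-y$, let
\begin{align*}
\Upsilon(x,y)&=k_0\big(|x+y|^4+(|z_1|-R_1)_+^4+(|z_2|-R_2)_+^4\big),\\
\Theta(x,y)&=1-\exp\Big(-\frac{\psi(N(\sigma(|z_1|),|z_2|))}{8\lambda}\Big)-\Upsilon(x,y).
\end{align*}
Here $k_0$ is so large that $\{\Upsilon\le1\}\subset\mathbb B\times\mathbb B$. The set $\{\Theta\ge0\}$ is compact and does not meet the diagonal, and $\Theta>0$ at $x=-y=(0,R_2/2)$. Thus $\Theta/d$ attains a positive maximum off the diagonal. After multiplying $d$ by a constant, we have $\Theta\le d$ everywhere, and $\Theta(x,y)=d(x,y)>0$ at some point $(x,y)\in\mathbb B\times\mathbb B$, which we now fix.

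Both $\Theta$ and the class $\mathcal B_\lambda$ are invariant under reflection of either coordinate. So we may assume $z=x-y\in\KK$. Let $\xi=\nabla N(\sigma(z_1),z_2)$ and
\[
\widetilde\Theta(x',y')=1-g_\xi(x'-y')-\Upsilon(x',y').
\]
By Lemma \ref{LN}(i), $\widetilde\Theta\le\Theta\le d$, with equality at $(x,y)$. The function $\widetilde\Theta$ is $C^3$, and its third derivatives grow at most linearly.

Take any drift in the class, and let $(X_t,Y_t)$ be any coupling of $\delta_xP_t$ and $\delta_yP_t$. As $t\to0$, the increment $X_t-x$ has mean $tF(x)+o(t)$. Its two coordinates have $L^2$ norms $\sqrt{2\lambda t}+O(t)$ and $O(t)$, and its third and fourth absolute moments are $O(t^{3/2})$. The corresponding statements hold for $Y_t-y$. In particular, the first coordinate of $X_t-Y_t-z$ has second moment at most $8\lambda t+o(t)$. All these bounds are uniform over couplings. We insert Taylor's formula into
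\[
e^{-ct}\,\widetilde\Theta(x,y)\ge\W_d(\delta_xP_t,\delta_yP_t)\ge\inf\EE\,\widetilde\Theta(X_t,Y_t)
\]
and let $t\to0$. This gives
\begin{equation}\label{touch}
\begin{aligned}
c\,\Theta(x,y)\le{}&\nabla g_\xi(z)\cdot(F(x)-F(y))+4\lambda(\partial_1^2g_\xi(z))_+\\
&+\nabla\Upsilon(x,y)\cdot(F(x),F(y))+2\lambda\|\nabla^2\Upsilon(x,y)\| .
\end{aligned}
\end{equation}

Let $\bar x=(x+y)/2$ and $\Xi=\operatorname{diag}(1_{z_1>R_1},1_{z_2>R_2})$. For $j\ge0$ we apply \eqref{touch} to the drift \eqref{wall} with
\[
F_0(x')=Ax'-j\big(\bar x+\Xi(x'-\bar x)\big),
\]
which satisfies Assumption \ref{A1}. Then $F(x)-F(y)=Az-j\Xi z$. We have $\nabla g_\xi(z)\cdot\Xi z=0$, because $\sigma'(z_1)=0$ if $z_1>R_1$, and $\psi'(n)=0$ if $z_2>R_2$. Therefore the right side of \eqref{touch} is affine in $j$, with slope
\[
-4k_0\big(|x+y|^4+z_1(z_1-R_1)_+^3+z_2(z_2-R_2)_+^3\big).
\]
Since $j$ is arbitrary, the slope must be zero. Hence $\Upsilon$ and its first two derivatives vanish at $(x,y)$. Now \eqref{touch} and Lemma \ref{Lsub} give
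\[
c\,(1-g_\xi(z))\le\omega-g_\xi(z)\le\omega\,(1-g_\xi(z)).
\]
Thus $c\le\omega$. By \eqref{height}, this proves (a) if first $\tau$ and then $\lambda$ are small enough.

\smallskip
\emph{Part (b).} For $a'\in(-q,a]$, let $\mu(a')$ be the eigenvalue $\mu$ with $a$ replaced by $a'$. There is such an $a'$ with
\begin{equation}\label{half}
(a'+q)^2/\mu(a')\ge\Lambda_0 .
\end{equation}
For $\mu\le\kappa$ we take $a'=a$. For $\mu>\kappa$, the choice $a'=a$ gives at least $a+q$. The choice $a'=\kappa-q/2$ has $\mu(a')=\kappa$ and gives at least $q+q^2/(4\kappa)$. By Lemma \ref{LN}(iv) these two values add up to at least $\Lambda$, which proves \eqref{half}. Decreasing $a$ strengthens Assumption \ref{A1}. So we replace $a$ by $a'$ from now on, and have $N_0(1,H/\kappa)^2\ge\Lambda_0$.

Take $\hat N=N_0$ and $\xi=(p,s)=\nabla N_0$, and require $2s\ell_2\ge n_*+2p\ell_1$. Let $F(x)=Ax-kw(x)$ as in \eqref{wall}. Put $\hat g(x)=g_\xi(2x)$ and $n(x)=p\sigma(2x_1)+2sx_2$. The contribution of $-kw$ to $\mathcal L\hat g$ is a positive multiple of
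\[
\psi'(n)\,\big(p\,\sigma'(2x_1)\,w_1+s\,w_2\big).
\]
This quantity is non-positive. Indeed, $\sigma'(2x_1)w_1\le0$ always holds, so only the case $n\le n_*$, $x_2>\ell_2$ needs to be checked. In that case $x_1<-\ell_1$, and the bracket equals $n/2+p\ell_1-s\ell_2\le0$. Lemma \ref{Lsub} therefore gives
\[
\mathcal L\hat g\le\omega-\hat g\qquad\text{on }\{\hat g\le1\}.
\]

Fix $x\in\KK$ with $n(x)\ge n_*$. Let $X$ and $Y$ be the solutions started at $x$ and $-x$ and driven by the same noise. Since $F$ is odd, $-Y$ is also a diffusion with generator $\mathcal L$. Let $\Theta_t=1-\hat g(X_t)-\hat g(-Y_t)$ and let $T$ be its first zero. Before $T$,
\[
\mathsf D\Theta\ge1-\Theta-2\omega\ge-2\omega\Theta .
\]
Also $\Theta\le1$, and $\Theta_0\ge1/2$ for small $\lambda$. Optional stopping yields $\mathbb P(T>t)\ge e^{-2\omega t}/2$.

The difference $Z=X-Y$ solves a linear equation $\dot Z=A_tZ$, where $A_t$ is bounded and has off-diagonal entries $L,H>0$. Hence $Z_t\in\KK$ for all $t$. The function
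\[
\varphi(x')=\max\{-1,\min\{1,N_0(2x')/n_0\}\}
\]
is non-decreasing in both variables, so $\varphi(X_t)\ge\varphi(Y_t)$. On $\{T>t\}$ we have $\varphi(X_t)=1$ and $\varphi(Y_t)=-1$, because $\sigma(u)\le u$. Consequently
\[
P_t\varphi(x)-P_t\varphi(-x)\ge2\,\mathbb P(T>t)\ge e^{-2\omega t}.
\]
The function $\varphi$ is bounded, Lipschitz and independent of $\lambda$. Together with \eqref{height}, this proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lsub}]
Write $\xi=(p,s)$ and $\zeta=(\sigma(z_1),z_2)$. Then $\xi\cdot\zeta=n$ and $\xi\cdot A\zeta=np^2$, and $\xi$ lies in a fixed compact subset of $(0,\infty)^2$. Differentiating $g_\xi$, we see that the left side of the assertion is at most
\begin{equation}\label{J}
g_\xi(z)\Big(C'-\frac{\psi'(n)}{8\lambda}\,J(\sigma'(z_1))\Big),\qquad J(y)=y\,p\,(Az)_1+s\,(Az)_2-\tfrac12\psi'(n)p^2y^2,
\end{equation}
where $C'$ does not depend on $z$ or $\lambda$. The function $J$ is concave. We have $\sigma'(z_1)=1$ for $z_1\le R_1-\delta$ and $\sigma'(z_1)=0$ for $z_1\ge R_1$. To bound $J(\sigma'(z_1))$ from below, it thus suffices to bound $J(1)$ for $z_1\le R_1$ and $J(0)$ for $z_1\ge R_1-\delta$. We take $\delta\le\tau R_1/2$.

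Let $n\in[n_0,n_1]$. If $z_1\le R_1$, then $|z-\zeta|\le\delta$, and so
\[
J(1)=\big(n-\tfrac12\psi'(n)\big)p^2+O(\delta)=\tau np^2+O(\delta).
\]
We fix $\delta$ so small that this is bounded below by a positive constant. If $z_1\ge R_1-\delta$, then $\sigma(z_1)\ge(1-\tau)R_1$. Since $n\le(1-\tau)n_*$, strict monotonicity and homogeneity of $\hat N$ force $\kappa z_2\le(1-\tau)HR_1$. Hence
\[
J(0)=s(Hz_1-\kappa z_2)\ge s\tau HR_1/2 .
\]
As $\psi'(n)\ge2(1-\tau)n_0$, the first expression in \eqref{J} is at most $-g_\xi(z)$ for small $\lambda$.

Let $n\in[n_1,n_*]$. Then $J(1)$ is bounded for $z_1\le R_1$ by the same computation, and $J(0)\ge-\kappa n_*$ for $z_1\ge R_1-\delta$. For $n\ge n_*$ we have $\psi'(n)=0$. In both cases $g_\xi(z)\le e^{-\psi(n_1)/(8\lambda)}$, so the assertion holds if $C_0$ is large enough.
\end{proof}

\section{Applications}\label{secApp}

\subsection{Measures with a density relative to a Gaussian measure}

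We revisit the sampling problem of \cite[Section 3.1]{Z}. Let $\G$ be positive definite with $\|\G\|=1$, and let $b=-\G\nabla U$. Assume that $U(x)=a_0|x|^2/2+U_1(x)$, where $a_0\ge0$, the gradient $\nabla U_1$ is Lipschitz with constant $L\ge1$, and $\limsup_{|x|\to\infty}|\nabla U_1(x)|/|x|<1$. Let $\HH^l$ be spanned by the eigenvectors of $\G$ with eigenvalues at least $1/(2L)$. As shown in \cite{Z}, Assumptions \ref{A1} and \ref{A2} hold with this $L$ and
\[
a=L-1,\qquad H=\kappa=\tfrac12,\qquad \lambda\ge\tfrac1{2L},
\]
and Assumption \ref{A4} holds for $V(x)=1+|x|^2$, with $\theta=1$.

The differences $x-y$ with $(x,y)\in S$ fill a ball of radius $R$. Since $\alpha=2(1+L)$ and $\beta=2L$, the exponent in \eqref{old} is
\[
\beta R_\alpha^2=2L\big(1+4(1+L)^2\big)R^2>8L^3R^2 .
\]
By \eqref{quad}, the function $Q=\frac12(L+2)^2(u^2+v^2)$ is admissible. Theorem \ref{T2} therefore gives the rate
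\[
c=\frac12\min\Big\{\gamma(1)\exp\Big(-\frac{(L+2)^2R^2}{16\lambda}\Big),\ \eta\Big\},
\]
where $\gamma(1)$ does not depend on $R$. The coefficient of $R^2/(8\lambda)$ drops from more than $8L^3$ to $(L+2)^2/2$.

\subsection{Drifts close to the threshold of contractivity}

Suppose that $b^l$ depends only on $x^h$, that $b^h$ depends only on $x^l$, and that both maps are Lipschitz with constant $1+\tau$, where $0<\tau\le1$. Then $a=-1$, $\kappa=1$ and $L=H=1+\tau$. We find
\[
\mu=\tau,\qquad N(u,v)=\sqrt\tau\,(u+v),\qquad \Lambda=\tau(2+\tau)^2,\qquad \beta=1+3\tau+\tau^2 .
\]
Under Assumptions \ref{A2} and \ref{A4}, Theorem \ref{T3} gives an exponent $\mathcal E\le\tau R_\alpha^2$. For a fixed set $S$, this tends to zero as the deterministic system approaches the contractive regime $\tau<0$. The exponent in \eqref{old} stays above $R_\alpha^2$.

\end{document}
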